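\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Entropy and bounded harmonic functions on stationary random graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oH}{\overline{H}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Carrasco Piaggio and Lessa: on an ergodic stationary random graph, the space of bounded harmonic functions has dimension one if the entropy is zero, and infinite dimension if it is positive. The proof rests on the fact that the trace of a stochastic matrix is at most its rank, and it uses neither martingales nor tail events.
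\end{abstract}

\section{Introduction}

A random rooted graph is called stationary when moving its root by one step of a simple random walk leaves its law unchanged. Benjamini and Curien \cite{BC12} attached an entropy to such graphs, following the theory of random walks on groups \cite{Ave74,KV83}. They showed that zero entropy forces the Liouville property (there are no non-constant bounded harmonic functions), and asked about the converse.

Carrasco Piaggio and Lessa \cite{CPL16} proved the converse, and showed that positive entropy yields infinitely many independent bounded harmonic functions. Writing $B_r(x)$ for the ball of radius $r$ around the root, their assumption is
\begin{equation}\label{growth}
\liminf_{r\to+\infty} r^{-1}\,\E\left(\log|B_r(x)|\right)<+\infty.
\end{equation}
By Jensen's inequality, this holds whenever $\E|B_r(x)|$ grows at most exponentially. In this note we give a simpler proof of their result (see Theorem \ref{entropytheorem}).

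\begin{maintheorem}
Let $(X,x)$ be an ergodic stationary random graph which satisfies \eqref{growth} or, more generally, for which the first step of the walk has finite mean entropy. Then its entropy vanishes if and only if $X$ is almost surely Liouville. If the entropy is positive, then the bounded harmonic functions on $X$ almost surely form a space of infinite dimension.
\end{maintheorem}

It is already known that the growth assumption can be relaxed. Kaimanovich and Sobieczky \cite[Theorem 2.17]{KS12} proved the entropy criterion for random walks on equivalence relations with finite one-step entropy. Salez \cite[Theorem 9]{Sal22} gave a brief derivation from earlier results for the lazy walk on a stationary random graph with $\E(\log\deg(x))<+\infty$. The second part of the theorem can be deduced from the first, because Benjamini, Paquette, and Pfeffer \cite{BPP14} showed by martingale convergence that the dimension is either one or infinite.

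To the best of our knowledge, all earlier proofs pass through the tail $\sigma$-algebra of the walk. They express the entropy as the information carried by the tail, identify tail events with invariant events by a result such as Derriennic's zero-two law \cite{Der76}, and convert invariant events into harmonic functions by martingale convergence. In \cite{CPL16} the second step is done after adding loops to the graph, and positivity of the entropy is carried over to the new graph through the linear drift and the Carne--Varopoulos bound.

Our proof needs none of these steps. We use the Ces\`aro averages of the transition probabilities to define a number $D(X)\in[1,+\infty]$, and show that the entropy $h$ satisfies
\[
e^{mh}\ \le\ D(X)\ \le\ \dim\{\text{bounded harmonic functions on }X\}
\qquad\text{for all }m\ge1.
\]
The right inequality holds on every graph, and comes from computing a trace (see Lemma \ref{tracelemma}). The left one comes from a telescoping sum (see Lemma \ref{positivelemma}). Together they give the converse implication and the infinite dimension at once. Beyond linear algebra and the inequalities of Jensen and Cauchy--Schwarz, the only results we quote are the lemmas of Fekete and Fatou.

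Several ideas are borrowed. Comparing $mh$ with the logarithm of the dimension is the strategy of \cite{CPL16}. That Ces\`aro averages detect the Liouville property is classical \cite{Der76,Kai92}, and Lemma \ref{tracelemma} is a counting version of one half of this fact. The inequalities of Section \ref{informationsection} are standard. For the direct implication (Lemma \ref{zerolemma}) we reproduce the argument of Benjamini, Duminil-Copin, Kozma, and Yadin \cite{BDKY15}.

\section{Averaged transition probabilities}

In this section we work on a fixed graph $X$, and bound from below the dimension of its space of bounded harmonic functions. Graphs are connected, undirected and locally finite, with at least one edge. Loops and multiple edges are permitted. We write $V(X)$ for the vertex set, and $p(y,z)$ for the proportion of the edges at $y$ which lead to $z$. A function $f:V(X)\to\R$ is harmonic if $pf=f$, where $pf(y)=\sum_z p(y,z)f(z)$.

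By a kernel we mean a stochastic matrix indexed by $V(X)$ whose rows have finite support. Examples are the powers $p^k$, with $p^0$ the identity, and their averages
\[
q_n=\frac1n\left(p^0+p^1+\cdots+p^{n-1}\right),\qquad\text{which satisfy}\qquad pq_n-q_n=\frac{p^n-p^0}{n}.
\]

For a kernel $r$ and a finite non-empty set $S\subset V(X)$, let
\[
M_S(r)=\sum_{z}\max_{y\in S}r(y,z).
\]
This number is $1$ when the rows indexed by $S$ coincide, and $|S|$ when their supports are disjoint. It is non-decreasing in $S$. For any second kernel $r'$ one has
\begin{equation}\label{contraction}
M_S(rr')\le\sum_{z}\sum_{w}\Big(\max_{y\in S}r(y,w)\Big)r'(w,z)=M_S(r).
\end{equation}
Finally, we set
\[
D_S(X)=\limsup_{n\to+\infty}M_S(q_n),\qquad D(X)=\sup_S D_S(X).
\]

\begin{lemma}\label{tracelemma}
The restrictions to $S$ of the bounded harmonic functions on $X$ form a space of dimension at least $D_S(X)$. In particular, the space of bounded harmonic functions on $X$ has dimension at least $D(X)$.
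\end{lemma}
\begin{proof}
For each $n$, assign every vertex $z$ to one of the $y\in S$ which maximize $q_n(y,z)$. Let $A_{n,y}$ be the set of vertices assigned to $y$, and put $f_{n,y}=q_n\mathbf{1}_{A_{n,y}}$. These functions take values in $[0,1]$ and satisfy
\[
\sum_{y\in S}f_{n,y}=1,\qquad \sum_{y\in S}f_{n,y}(y)=M_S(q_n),\qquad |pf_{n,y}-f_{n,y}|\le\frac1n.
\]
By a diagonal argument, there is a subsequence along which $M_S(q_n)\to D_S(X)$ and each $f_{n,y}$ converges pointwise to a function $f_y$. The $f_y$ are non-negative and add up to $1$. They are harmonic because $X$ is locally finite.

Hence the matrix $F=(f_y(w))_{w,y\in S}$ is stochastic, its trace is $D_S(X)$, and its columns are restrictions to $S$ of bounded harmonic functions. Its eigenvalues have modulus at most $1$, and at most $\operatorname{rank}(F)$ of them, counted with algebraic multiplicity, are non-zero. Therefore $D_S(X)\le\operatorname{rank}(F)$, which proves the lemma.
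\end{proof}

\begin{remark}
Averaging is what removes the parity problem met in \cite{CPL16}. If $X$ is a single edge and $S$ consists of its two endpoints, then $M_S(p^n)=2$ for all $n$, while $D(X)=1$.
\end{remark}

\section{Mutual information}\label{informationsection}

In this section we prove the entropy inequalities that will be needed. They involve only finite sums. The entropy of a finitely supported probability $\nu$ is $H(\nu)=-\sum_z\nu(z)\log\nu(z)$, with $0\log0=0$.

Let $a$ be a probability on a finite set $S$, and for each $y\in S$ let $r(y,\cdot)$ be a finitely supported probability on $V(X)$. Denote their mixture by $\nu=\sum_y a(y)r(y,\cdot)$, and define $M_S(r)$ as before. The mutual information between an index drawn from $a$ and a point drawn from the corresponding row is
\[
I(a,r)=H(\nu)-\sum_y a(y)H(r(y,\cdot))=\sum_{y,z}a(y)r(y,z)\log\frac{r(y,z)}{\nu(z)},
\]
where the last sum is over the pairs with $a(y)r(y,z)>0$.

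\begin{lemma}\label{informationlemma}
With the above notation,
\[
\frac14\sum_y a(y)\,\|r(y,\cdot)-\nu\|_1^2\ \le\ I(a,r)\ \le\ \min\left\{H(a),\,\log M_S(r)\right\}.
\]
\end{lemma}
\begin{proof}
The bound by $H(a)$ follows from $r(y,z)/\nu(z)\le1/a(y)$. Replacing $r(y,z)$ inside the logarithm by its maximum over $S$, and using Jensen's inequality, gives
\[
I(a,r)\le\sum_{z:\,\nu(z)>0}\nu(z)\log\frac{\max_{y\in S}r(y,z)}{\nu(z)}\le\log M_S(r).
\]

For the lower bound, which is a weak form of Pinsker's inequality, let $\mu=r(y,\cdot)$ with $a(y)>0$. Since $\log t\ge2(1-t^{-1/2})$ for $t>0$, one has
\[
\sum_{z:\,\mu(z)>0}\mu(z)\log\frac{\mu(z)}{\nu(z)}\ \ge\ 2-2\sum_z\sqrt{\mu(z)\nu(z)}\ =\ \|\sqrt\mu-\sqrt\nu\|_2^2\ \ge\ \frac14\|\mu-\nu\|_1^2.
\]
The last step is the Cauchy--Schwarz inequality together with $\|\sqrt\mu+\sqrt\nu\|_2\le2$. It remains to average over $y$.
\end{proof}

\begin{remark}
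In information theory $M_S(r)$ is called the Shtarkov sum, and its logarithm the maximal leakage. Inequality \eqref{contraction} and the bound $I\le\log M_S$ are well known there, see \cite{IWK20}. For bounds of this kind in terms of the rank of a finite matrix, see \cite{RV17,Lav26}.
\end{remark}

\section{Entropy of random graphs}

In this section we define the entropy and relate it to $D(X)$. The set of isomorphism classes of rooted graphs carries the Borel structure of local convergence. A random rooted graph $(X,x)$ is stationary if
\begin{equation}\label{stationarity}
\E\Big(\sum_y p^m(x,y)\,\varphi(X,y)\Big)=\E\left(\varphi(X,x)\right)
\end{equation}
for every Borel function $\varphi\ge0$ and for $m=1$, hence for all $m\ge0$. It is ergodic if the law of the graph together with a simple random walk path from $x$ is ergodic for the time shift. In that case every Borel function of $(X,x)$ which does not depend on the root is almost surely constant, and this is all we will use.

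Every function of $(X,x)$ below is obtained by countably many limit operations from functions of finite balls around $x$, and so is Borel. This includes $D(X)=\sup_m D_{B_m(x)}(X)$.

Let $(X,x)$ be stationary. For a finite convex combination $r=\sum_k c_kp^k$ with deterministic weights, write $\oH(r)=\E\left(H(r(x,\cdot))\right)$, and put $H_n=\oH(p^n)$. The mixture of the rows of $r$ with weights $p^m(x,\cdot)$ is $(p^mr)(x,\cdot)$. Hence the definition of $I$ and \eqref{stationarity} give
\begin{equation}\label{increment}
\oH(p^mr)=\oH(r)+\E\left(I(p^m(x,\cdot),r)\right).
\end{equation}

From now on we assume that $H_1<+\infty$. This follows from \eqref{growth}, because $H_1\le\E(\log|B_s(x)|)$ for every $s\ge1$. Taking $r=p^n$ in \eqref{increment}, Lemma \ref{informationlemma} gives $H_{m+n}\le H_n+H_m$. So all the $H_n$ are finite, and by Fekete's lemma we may define the entropy of $(X,x)$ as
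\[
h=\lim_{n\to+\infty}\frac{H_n}{n}=\inf_{n\ge1}\frac{H_n}{n}.
\]
This is the definition of \cite{BC12}. In \cite{CPL16} the entropy of an ergodic graph is introduced as the constant $L^1$ limit of $-\frac1n\log p^n(x,x_n)$, where $x_n$ is the walk. Taking expectations shows that it is the same number.

Applying Lemma \ref{informationlemma} to the weights $c=(c_k)$ and the rows $p^k(x,\cdot)$, we also obtain
\begin{equation}\label{mixture}
\sum_k c_kH_k\ \le\ \oH\Big(\sum_k c_kp^k\Big)\ \le\ \sum_k c_kH_k+H(c)\ <\ +\infty.
\end{equation}

\begin{lemma}\label{positivelemma}
If $(X,x)$ is stationary and $H_1<+\infty$, then for every $m\ge1$ one has
\[
mh\le\E\left(\log D_{B_m(x)}(X)\right).
\]
\end{lemma}
\begin{proof}
Fix $m$, let $S=B_m(x)$, and for each $n\ge1$ set
\[
J_n=\min\left\{H(p^m(x,\cdot)),\,\log M_S(q_n)\right\}.
\]
Since $p^jq_n=q_np^j$, inequality \eqref{contraction} gives $M_S(p^jq_n)\le M_S(q_n)$ for all $j\ge0$. Therefore, by \eqref{increment} and Lemma \ref{informationlemma},
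\[
\oH(p^{j+m}q_n)\le\oH(p^jq_n)+\E(J_n).
\]
Adding these inequalities for $j=0,m,\ldots,(k-1)m$ yields
\[
\oH(p^{km}q_n)\le\oH(q_n)+k\,\E(J_n).
\]
The kernel $p^{km}q_n$ is an average of powers $p^i$ with $i\ge km$, and $H_i\ge ih$. So, by \eqref{mixture}, the left-hand side is at least $kmh$, and $\oH(q_n)$ is finite. Dividing by $k$ and letting $k\to+\infty$, we get $mh\le\E(J_n)$ for every $n$.

The $J_n$ are dominated by $H(p^m(x,\cdot))$, whose expectation $H_m$ is finite. Hence Fatou's lemma gives
\[
mh\le\E\Big(\limsup_{n\to+\infty}J_n\Big)\le\E\left(\log D_S(X)\right).\qedhere
\]
\end{proof}

\section{Harmonic functions and the main theorem}

We first treat the case of zero entropy, following \cite{BDKY15}.

\begin{lemma}\label{zerolemma}
If $(X,x)$ is stationary, $H_1<+\infty$ and $h=0$, then $X$ is almost surely Liouville.
\end{lemma}
\begin{proof}
Let $\varphi(X,y)=\inf_{n\ge0}I(p(y,\cdot),p^n)$, which is non-negative. By \eqref{increment}, one has $\E(\varphi(X,x))\le H_{n+1}-H_n$ for all $n$. Averaging over $n<N$ gives $\E(\varphi(X,x))\le H_N/N$, which tends to $0$. Every vertex $y$ has $p^m(x,y)>0$ for some $m$, so \eqref{stationarity} shows that almost surely $\varphi(X,y)=0$ for all $y$.

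On this event, let $f$ be harmonic with $|f|\le1$. From $f=p^nf=p^{n+1}f$ we get $|f(z)-f(y)|\le\|p^n(z,\cdot)-p^{n+1}(y,\cdot)\|_1$ for all $n$. By the lower bound in Lemma \ref{informationlemma},
\[
\sum_z p(y,z)\,|f(z)-f(y)|^2\le4\,\varphi(X,y)=0
\]
at every vertex $y$. As $X$ is connected, $f$ is constant.
\end{proof}

The Main Theorem is now immediate.

\begin{theorem}\label{entropytheorem}
Let $(X,x)$ be an ergodic stationary random graph with $H_1<+\infty$, for instance one satisfying \eqref{growth}. Almost surely, the space of bounded harmonic functions on $X$ has dimension one if $h=0$, and infinite dimension if $h>0$. In particular, $h=0$ if and only if $X$ is almost surely Liouville.
\end{theorem}
\begin{proof}
The case $h=0$ is Lemma \ref{zerolemma}. Suppose that $h>0$. Since $D(X)$ does not depend on the root, it is almost surely equal to a constant $D\in[1,+\infty]$. Lemma \ref{positivelemma} gives $mh\le\log D$ for every $m$, so $D=+\infty$. By Lemma \ref{tracelemma}, the dimension is almost surely infinite.
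\end{proof}

\begin{remark}
Ergodicity is not needed for the equivalence. If $X$ is almost surely Liouville, then $D(X)=1$ almost surely by Lemma \ref{tracelemma}, and $h=0$ by Lemma \ref{positivelemma}.
\end{remark}

\section{Applications}

\subsection{Transitive graphs}

Lemmas \ref{tracelemma} and \ref{positivelemma} also say how many bounded harmonic functions can be seen in a given ball. The statement is simplest for a vertex-transitive graph. Such a graph, with any root, is a deterministic stationary graph, so the two lemmas give the following.

\begin{corollary}
On a vertex-transitive graph with entropy $h$, the restrictions of the bounded harmonic functions to a ball of radius $m$ form a space of dimension at least $e^{mh}$.
\end{corollary}

\subsection{Non-reversible walks}

Of the walk we used only that $p$ is irreducible, has finitely supported rows, and satisfies \eqref{stationarity}. Reading $B_m(x)$ as the set of states reachable from $x$ in at most $m$ steps, the same proof gives Theorem \ref{entropytheorem} for the ergodic stationary environments of \cite{BDKY15} with finitely supported rows and $H_1<+\infty$. This includes the entropy criterion of \cite{KV83} for every finitely supported probability on a group, symmetric or not, whose support generates the group as a semigroup.

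\end{document}
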